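# Local sign changes of polynomials by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinerberger proved that a real trigonometric polynomial of mean zero on $\mathbb T^d$ has a zero in every ball of radius $d^{3/2}\sum 1/\ell$, where $\ell$ runs over the distinct lengths of its frequencies. We give a proof that consists of one algebraic identity and one convolution. It improves $d^{3/2}$ to $(d+2)/(2\pi)$. The same argument gives his companion theorems on Euclidean space and on the sphere, with better constants. In two separate complements we find the optimal constant on the torus and extend the theorem to all closed Riemannian manifolds.

## 1. Known results and what is new

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, let $S\subset\mathbb Z^d\setminus\{0\}$ be finite and nonempty, and let

$$f(x)=\sum_{k\in S}a_ke^{2\pi i\langle k,x\rangle}\tag{1}$$

be real-valued. Put $\Lambda=\{|k|:k\in S\}$.

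Kozma and Oravecz [KO] proved that $f$ has a zero in every closed ball of diameter $\frac14\sum_{k\in S}1/|k|$. Steinerberger [S] showed that each length need only be counted once, however many frequencies share it. His main theorem is (S1) below, and (S2) and (S3) are its companions. They are Theorems 1–3 of [S].

- **(S1)** The function (1) has a zero in every ball of radius $d^{3/2}\sum_{\ell\in\Lambda}1/\ell$.
- **(S2)** A real sum of spherical harmonics on $\mathbb S^{d-1}$, with degrees in a finite set $D$ of positive integers, has a zero in every geodesic ball of radius $\pi^2d\sum_{k\in D}1/k$.
- **(S3)** Let $d\in\{2,3\}$, and let $\phi_j$ be real smooth solutions of $-\Delta\phi_j=\lambda_j\phi_j$ on $\mathbb R^d$, with $\lambda_j>0$. Then $\phi_1+\dots+\phi_n$ has a zero in every ball of radius $2\pi\sum_j\lambda_j^{-1/2}$.

I know of no other proofs of these results. The later paper [CDFM] quotes (S1) in this form and proves bounds of a different type.

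The proofs in [S] are inductions that remove one frequency at a time by positive averaging. Their ingredients are listed below, together with the constants.

| Result | Ingredients in [S] | Constant in [S] | Constant here |
|---|---|---|---|
| (S1) | Nodal domains, domain monotonicity, the ground state and Fourier transform of a ball, a bound for Bessel zeros | $d^{3/2}$ | $(d+2)/(2\pi)$ |
| (S2) | Eigenvalue bounds for spherical caps, the Funk–Hecke formula, bounds for Bessel and Gegenbauer zeros | $\pi^2d$ | $\pi(d+1)/2$ |
| (S3) | Solution formulas for the inhomogeneous wave equation | $2\pi$, for $d=2,3$ | $d+2$, for all $d$ |

**The new proof** (Sections 2 and 3) uses none of these ingredients. In [S] one starts with a positive kernel and tunes it to annihilate an eigenspace. On the torus and the sphere this means locating a zero of a special function. We start instead with a kernel of the form $(\Delta+\lambda)w$, which annihilates the eigenspace for every $w$. For a polynomial bump $w$, completing a square shows that this kernel is positive. No separate argument for a single eigenfunction is needed.

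**Credit.** Removing frequencies by positive averaging is the idea of [KO], also used in [S]. Decio [D, §4] tested an equation with two factors $\Delta+\lambda_j$ against a single bump $(|x|^2-r^2)^k$. Here each factor gets its own bump at its own scale, and the bumps are convolved. Thus only a second-order computation is required, whatever the number of factors.

**Complements.** Section 4 determines the optimal constant in (S1) and gives a short derivation of the remaining result of [S], its Theorem 4. Section 5 answers, for closed manifolds, the question of Decio stated in [S, §2.3]. Neither section is used in the proofs of (S1)–(S3).

## 2. The proof

**Theorem 1.** *Let $d,n\ge1$ and $\lambda_1,\dots,\lambda_n>0$. If a smooth function $f:\mathbb R^d\to\mathbb R$ satisfies*

$$(\Delta+\lambda_1)\cdots(\Delta+\lambda_n)f=0,$$

*then $f$ has a zero in every open ball of radius $(d+2)\sum_j\lambda_j^{-1/2}$.*

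*Proof.* Given $\lambda>0$, put

$$r=\frac{d+2}{\sqrt\lambda},\qquad u(x)=r^2-|x|^2,\qquad w=\max(u,0)^3,\qquad K=(\Delta+\lambda)w.$$

The function $w$ is $C^2$, and both $w$ and $K$ vanish for $|x|\ge r$. For $|x|<r$, the rule $\Delta u^3=3u^2\Delta u+6u|\nabla u|^2$ gives

$$K=u\big(\lambda u^2-6du+24|x|^2\big)=u\big((\sqrt\lambda\,u-3r)^2+3r^2+12|x|^2\big)>0.$$

Let $r_j,w_j,K_j$ be these objects for $\lambda=\lambda_j$. Derivatives can be moved from one factor of a convolution to another, so

$$K_1*\dots*K_n*f=w_1*\dots*w_n*\big[(\Delta+\lambda_1)\cdots(\Delta+\lambda_n)f\big]=0.$$

At a point $x$, the left side is the integral of $f(x-y_1-\dots-y_n)$ against a positive weight over the region $|y_1|<r_1,\dots,|y_n|<r_n$. Hence $f$ is neither everywhere positive nor everywhere negative on the ball $B(x,r_1+\dots+r_n)$. So it has a zero there. ∎

**Proof of (S1).** Regard (1) as a periodic function on $\mathbb R^d$. It is annihilated by $\prod_{\ell\in\Lambda}(\Delta+4\pi^2\ell^2)$. It therefore has a zero in every ball of radius

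$$\frac{d+2}{2\pi}\sum_{\ell\in\Lambda}\frac1\ell,$$

and $(d+2)/(2\pi)<d/2<d^{3/2}$. ∎

**Proof of (S3).** Apply Theorem 1 to $\phi_1+\dots+\phi_n$, and note that $d+2\le5<2\pi$. ∎

The case $n=1$ also gives a positive answer to the question at the end of [S, §3], which asks whether radius $100d\,\lambda^{-1/2}$ suffices for an eigenfunction on $\mathbb T^d$.

## 3. The same bump on the sphere

Let $\mathbb S^m\subset\mathbb R^{m+1}$ be the unit sphere, $m\ge1$, with Laplace–Beltrami operator $\Delta$. Let $E_\mu$ be the space of real $C^2$ solutions of $-\Delta g=\mu g$. We keep the notation $|x-y|$ for Euclidean distance.

**Theorem 2.** *Let $f\in E_{\lambda_1}+\dots+E_{\lambda_n}$, with all $\lambda_j>0$. For every $x\in\mathbb S^m$ there is a zero $y$ of $f$ with*

$$|x-y|<(m+2)\sum_j\lambda_j^{-1/2}.$$

*Proof.* Given $\lambda>0$, put $r=(m+2)/\sqrt\lambda$. For $x,y\in\mathbb S^m$ put

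$$t=\langle x,y\rangle,\qquad u=r^2-|x-y|^2=r^2-2+2t,\qquad w=\max(u,0)^3.$$

In either variable, $\Delta t=-mt$ and $|\nabla t|^2=1-t^2$. Hence $(\Delta_x+\lambda)w$ and $(\Delta_y+\lambda)w$ are the same function $K(x,y)$. It vanishes where $u\le0$, and where $u>0$ it equals

$$K=u\big[\lambda u^2-6mtu+24(1-t^2)\big].$$

If $t\le0$, the bracket is clearly positive. If $0<t\le 1$, then $24(1-t^2)\ge24(1-t)=12(r^2-u)$, so the bracket is at least

$$\lambda u^2-6(m+2)u+12r^2=(\sqrt\lambda\,u-3r)^2+3r^2>0.$$

Thus $K>0$ when $|x-y|<r$, and $K=0$ otherwise.

Let $A$ and $T$ be the integral operators with kernels $w$ and $K$. For $g\in E_\mu$, differentiation under the integral and Green's formula give

$$(\Delta+\lambda)Ag=Tg=A(\Delta+\lambda)g=(\lambda-\mu)Ag.$$

Comparing the two ends shows that $Ag\in E_\mu$. So $T$ maps each $E_\mu$ into itself and annihilates $E_\lambda$.

Let $r_j,T_j$ correspond to $\lambda_j$. Then $T_1\cdots T_nf(x)=0$. This is an integral, with positive weight, of values of $f$ on the connected set $\{y\in\mathbb S^m:|x-y|<\sum_j r_j\}$. So $f$ has a zero in that set. ∎

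**Proof of (S2).** Take $m=d-1$. A spherical harmonic of degree $k$ has eigenvalue $k(k+d-2)\ge k^2$, and geodesic distance is at most $\pi/2$ times Euclidean distance. Hence there is a zero in every geodesic ball of radius $\frac\pi2(d+1)\sum_{k\in D}1/k$. Finally, $\frac\pi2(d+1)<\pi^2d$. ∎

This completes the proofs of (S1)–(S3).

## 4. Complement: the optimal constant

Bessel functions enter only if one wants the exact constant. Define

$$\Omega_d(s)=\sum_{p\ge0}\frac{(-s^2/2)^p}{p!\;d(d+2)\cdots(d+2p-2)}=\Gamma(d/2)\,(2/s)^{d/2-1}J_{d/2-1}(s).\tag{2}$$

The series shows that $\Omega_d''+\frac{d-1}{s}\Omega_d'+\Omega_d=0$, with $\Omega_d(0)=1$ and $\Omega_d'(0)=0$. Thus the smooth function $\Omega_d(|x|)$ on $\mathbb R^d$ is annihilated by $\Delta+1$. By Theorem 1, $\Omega_d$ has a first positive zero $z_d=j_{d/2-1,1}$, and

$$z_d<d+2.\tag{3}$$

So a linear bound for Bessel zeros, which is an input in [S], is a consequence here.

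Let $M_r\phi(x)$ be the mean of $\phi$ over the sphere of radius $r$ about $x$. If $-\Delta\phi=\lambda\phi$ near the closed ball of radius $r$ about $x$, with $\lambda>0$, then the classical mean value formula (see [K]) says that

$$M_r\phi(x)=\Omega_d(\sqrt\lambda\,r)\,\phi(x).\tag{4}$$

We recall its proof. By the divergence theorem, $a(s)=M_s\phi(x)$ satisfies $(s^{d-1}a')'=-\lambda s^{d-1}a$, with $a(0)=\phi(x)$ and $a'(0)=0$. So does $\Omega_d(\sqrt\lambda\,s)\phi(x)$. Their difference $b$ has zero initial data and satisfies $(b'^2+\lambda b^2)'=-2(d-1)b'^2/s\le0$. Hence $b=0$.

**Theorem 3.** *The least constant $c$ such that every real function (1) has a zero in every closed ball of radius $c\sum_{\ell\in\Lambda}1/\ell$ is $c=z_d/(2\pi)$.*

*Proof.* By (4), the composition of the means $M_{z_d/(2\pi\ell)}$, $\ell\in\Lambda$, annihilates $f$. At a point $x$, this composition is an average over the closed ball of radius $\frac{z_d}{2\pi}\sum 1/\ell$ about $x$, with respect to a probability measure. So $f$ has a zero in that ball.

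Conversely, let $0<z<z_d$. By (4), the mean of $\cos\langle\theta,x\rangle$ over unit vectors $\theta$ is $\Omega_d(|x|)$, which has a positive minimum on $|x|\le z$. Rational points are dense in the unit sphere, by stereographic projection. Hence some Riemann sum

$$g(x)=\sum_ip_i\cos\langle\theta_i,x\rangle,$$

with rational unit vectors $\theta_i$, is positive on $|x|\le z$. Let $N$ be a common denominator of their coordinates. Then $g(2\pi Nx)$ has the form (1) with $\Lambda=\{N\}$, and it has no zero in $|x|\le z/(2\pi N)$. ∎

The classical asymptotic $j_{\nu,1}\sim\nu$ gives $z_d\sim d/2$. So the optimal constant grows linearly in $d$, and the constant of Section 2 is asymptotically within a factor $2$ of it.

**Theorem 4 of [S].** Under the hypothesis of (4), and with $\omega_d$ the volume of the unit ball, polar coordinates and (4) give

$$\int_{|y-x|\le r}\frac{\phi(y)\,dy}{|y-x|^{d-2}}=d\omega_d\int_0^rs\,M_s\phi(x)\,ds=\frac{Q_d(\sqrt\lambda\,r)}{\lambda}\,\phi(x),\qquad Q_d(\tau)=d\omega_d\int_0^\tau s\,\Omega_d(s)\,ds.$$

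By (2), this is Steinerberger's identity with the same function $Q_d$. For $d=3$ we have $\Omega_3(s)=(\sin s)/s$, so $Q_3(\tau)=4\pi(1-\cos\tau)$.

## 5. Complement: closed manifolds

Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $d$, without boundary. Decio [D] proved that a sum of $n$ eigenfunctions has a zero in every ball of radius $C_M\sigma(n)\lambda_{\min}^{-1/2}$, provided the least eigenvalue $\lambda_{\min}$ exceeds a threshold depending on $M$ and $n$. Here $\sigma(n)$ grows like $n^{(d+2)/2}$ for $d\ge3$ and like $n\log^2n$ for $d\le2$. The following statement is posed as a question in [S, §2.3], where it is credited to Decio.

**Theorem 4.** *There is a constant $c_M$, depending only on $M$, with the following property. If $\phi_j$ are real, $-\Delta\phi_j=\lambda_j\phi_j$ and $\lambda_j>0$, then $f=\phi_1+\dots+\phi_n$ has a zero in every geodesic ball of radius $c_M\sum_j\lambda_j^{-1/2}$.*

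A kernel that depends only on the distance need no longer commute with $\Delta$. We obtain a substitute by integrating the wave kernel in time. For this we quote one standard result, the Hadamard parametrix. It was used in a related way in [GG] to construct almost positive kernels.

Let $\chi_+^a(s)=\max(s,0)^a/\Gamma(a+1)$ for $a>0$, and extend the definition to all real $a$ by $\chi_+^{a-1}=(\chi_+^a)'$ in the sense of distributions. Write $\rho=\operatorname{dist}(x,y)$. For small $t>0$ and $\nu=0,1,2,\dots$, put

$$F_\nu(t)=\chi_+^{\nu-(d-1)/2}(t^2-\rho^2).$$

For fixed $x$, this is a distribution in $y$. It depends smoothly on $t\ge0$ and satisfies

$$F_\nu(0+)=0,\qquad \partial_tF_{\nu+1}=2tF_\nu.\tag{5}$$

See [H, Lemma 17.4.2]; the second identity is the chain rule.

**Hadamard parametrix** ([H, §17.4], [So, §3.1]). *Let $d\ge2$. There are $\delta>0$, an integer $N$, smooth functions $\alpha_\nu(x,y)$ on $\{\rho\le\delta\}$ with $\alpha_0>0$, and a bounded continuous function $R$, such that for $0<t\le\delta$ the operator $U(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ has kernel*

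$$\sum_{\nu=0}^N\alpha_\nu(x,y)F_\nu(t)+R(t,x,y).$$

*By finite propagation speed, every term vanishes for $\rho>t$.*

This is often stated for $U'(t)=\cos(t\sqrt{-\Delta})$. The form above follows by integrating from $0$ to $t$, with positive normalizing constants absorbed into the $\alpha_\nu$.

*Proof of Theorem 4.* If $d=1$, lift $f$ to $\mathbb R$ and use Theorem 1. Now let $d\ge2$. Define

$$Ig(t)=\int_0^t2s\,g(s)\,ds,\qquad T(t)=(I^dU)(t).$$

*Positivity.* Put $h=\max(t^2-\rho^2,0)$, so that $h\le t^2$. By (5),

$$I^dF_\nu=F_{\nu+d}=\frac{h^{\nu+(d+1)/2}}{\Gamma(\nu+\frac{d+3}2)}.$$

Since $|R|\le C\,\mathbf 1_{\{t\ge\rho\}}$, we also have $|I^dR|\le Ch^d/d!$. As $d-\frac{d+1}2\ge\frac12$, the kernel of $T(t)$ is

$$h^{(d+1)/2}\left(\frac{\alpha_0(x,y)}{\Gamma(\frac{d+3}2)}+O(t)\right),$$

uniformly in $x$ and $y$. Hence there is $t_0>0$, depending only on $M$, such that for $0<t\le t_0$ this kernel is positive when $\rho<t$ and zero otherwise.

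*Action on eigenfunctions.* If $-\Delta\phi=\lambda\phi$, then $U(t)\phi=t\,\Omega_3(\sqrt\lambda\,t)\phi$. Termwise integration of (2) gives

$$I\big[t^{q-2}\Omega_q(\sqrt\lambda\,t)\big]=\frac2q\,t^q\,\Omega_{q+2}(\sqrt\lambda\,t).$$

Applying this $d$ times, we get

$$T(t)\phi=C_d\,t^{2d+1}\,\Omega_{2d+3}(\sqrt\lambda\,t)\,\phi,\qquad C_d>0.$$

*Conclusion.* Put $z=z_{2d+3}$, $t_j=z/\sqrt{\lambda_j}$ and $c_M=z\max(1,\operatorname{diam}(M)/t_0)$. Each $T(t_j)$ multiplies every $\phi_i$ by a scalar and annihilates $\phi_j$. Therefore $T(t_1)\cdots T(t_n)f=0$.

If every $t_j\le t_0$, positivity of the kernels shows, as before, that $f$ has a zero in every ball of radius $\sum_jt_j\le c_M\sum_j\lambda_j^{-1/2}$.

If some $t_j>t_0$, then $c_M\sum_j\lambda_j^{-1/2}>\operatorname{diam}(M)$, so the ball is all of $M$. It contains a zero because $\int_Mf=0$. ∎

By (3), when all $\lambda_j\ge(z/t_0)^2$ one may take the constant $2d+5$, which depends only on the dimension. This threshold is independent of $n$.
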